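\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Which ultragraph algebras are graph algebras?]
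{Which Exel-Laca algebras and ultragraph algebras are graph algebras?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura, Muhly, Sims and Tomforde proved that every ultragraph algebra, and hence every Exel-Laca algebra, is Morita equivalent to a graph algebra. We determine exactly when Morita equivalence can be improved to isomorphism. In fact we give necessary and sufficient conditions for any separable $C^*$-algebra that is Morita equivalent to a graph algebra to be isomorphic to one. As applications, we show that the three classes coincide up to isomorphism on algebras without unital quotients, characterize the AF-algebras that are graph algebras, and disprove the conjectural characterization of Eilers, Katsura, Ruiz and Tomforde.
\end{abstract}

\maketitle

\section{Introduction}

The algebras that Cuntz and Krieger attached to finite $\{0,1\}$-matrices \cite{CK} have three standard extensions to infinite sets of generators. One may start from a countable directed graph (see \cite{Rae}), from an infinite matrix as Exel and Laca did \cite{EL}, or from an ultragraph in the sense of Tomforde \cite{Tom}. The third class of $C^*$-algebras contains the first two, and no two of the classes are equal \cite{RS,Tom2}.

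Katsura, Muhly, Sims and Tomforde showed that Morita equivalence does not see these differences: every ultragraph algebra is a full corner of a graph algebra \cite[Theorems~5.22 and~5.23]{KMST}. Their corner is the whole graph algebra only when every edge of the ultragraph has finite range \cite[Remark~5.25]{KMST}, but this does not rule out an isomorphism with the algebra of some other graph. Every AF-algebra is also Morita equivalent to a graph algebra \cite{Dri}, so two questions arise.
\vskip2ex
\noindent\textsc{Question 1:} Which Exel-Laca algebras and ultragraph algebras are isomorphic to graph algebras?
\vskip2ex
\noindent\textsc{Question 2:} Which AF-algebras are isomorphic to graph algebras?
\vskip2ex

Most of the earlier work concerns Question~2. Katsura, Sims and Tomforde proved that an AF-algebra with no nonzero unital quotient is a graph algebra, and that the unital quotients of an AF graph algebra are Type~I with finitely many ideals \cite[Theorem~4.7 and Proposition~4.21]{KST}. Eilers, Katsura, Ruiz and Tomforde conjectured that this necessary condition is sufficient. They confirmed it in several cases, including unital algebras and algebras with exactly one nontrivial ideal \cite{EKRT}.

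Beyond the AF case, Arklint, Gabe and Ruiz proved that an algebra with a countable approximate unit of projections is a graph algebra if it is stably isomorphic to a \emph{unital} graph algebra \cite{AGR}. Crisp realized certain corners of graph algebras as graph algebras \cite{Cri}. The essential extensions of one simple graph algebra by another that are graph algebras were determined in \cite{EGKRT}. On the negative side of Question~1 there are individual examples; see \cite{RS,Tom2} and, recently, \cite[Proposition~8.6]{GR}.

In this paper we answer both questions. Let $\M$ be the class of nonzero separable $C^*$-algebras that are Morita equivalent to a graph algebra and have an approximate unit of projections. It contains the graph algebras, the AF-algebras and, by \cite{KMST}, the Exel-Laca algebras and ultragraph algebras. Call an ideal a \emph{p-ideal} if it is generated by projections. A \emph{p-prime} is a proper p-ideal that is not the intersection of two strictly larger p-ideals. A p-prime $\fp$ of $A$ is \emph{bounded} if $A/\fp$ is unital. In real rank zero, all ideals are p-ideals and the p-primes are the primitive ideals.

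\begin{theorem*}
An algebra $A\in\M$ is isomorphic to a graph algebra if and only if the following four conditions hold.
\begin{enumerate}
\item[(A1)] A p-ideal $I$ with $A/I$ unital is contained in only finitely many p-ideals.
\item[(A2)] Let $\fp$ be a bounded p-prime, and let $\fp^+$ be the smallest p-ideal properly containing it. Then $S_\fp:=\fp^+/\fp$ is Morita equivalent to $\C$, to $C(\T)$, or to a Kirchberg algebra with finitely generated $K$-groups and $\rank K_1\le\rank K_0$.
\item[(A3)] Suppose that $S_\fp$ in \textup{(A2)} is a Kirchberg algebra and the two ranks are equal. Let $L_\fp$ be the smallest p-ideal not contained in $\fp$. Then $L_\fp\cap\fp$ is generated as an ideal by finitely many projections.
\item[(A4)] If $\fp\subsetneq\fq$ are bounded p-primes, then some projection $q\in A\setminus\fp$ is Murray-von Neumann subequivalent to every projection in $A\setminus\fq$.
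\end{enumerate}
\end{theorem*}

The ideal $\fp^+$ exists by (A1), and $L_\fp$ exists by Lemma~\ref{lem:structure}. All four conditions are vacuous if $A$ has no nonzero unital quotient. On such algebras the three classes of \cite{KMST} therefore coincide up to isomorphism. If $A$ is unital, then (A3) and (A4) follow from (A1) and (A2). In general they do not. In particular, we exhibit an AF ultragraph algebra that satisfies (A1) and (A2) but not (A4), so the conjecture of \cite{EKRT} is false. We do not treat the parallel problem of recognizing the Exel-Laca algebras, or the ultragraph algebras, within $\M$.

To prove the theorem we start with any graph whose algebra is Morita equivalent to $A$, and change it until each unital quotient of $A$ is carried by finitely many vertices. Crisp's theorem on corners then finishes the argument. Infinite strongly connected components are removed using the Kirchberg-Phillips theorem and the absorption theorem of Elliott and Kucerovsky \cite{EK}, in the form established by Gabe \cite{Gab}. The idea of realizing a prescribed extension by adding edges between two graphs, after a correction that makes the multiplicities positive, comes from \cite{EKTW,EGKRT}. Infinite rays are removed by an Eilenberg swindle, and this is where (A4) is used.

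Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:modify} describes the operations we perform on graphs, and Section~\ref{sec:components} shows how to exchange one strongly connected component for another. In Section~\ref{sec:cores} we relate p-primes to the graph and prove that the four conditions are necessary. Section~\ref{sec:construction} proves that they are sufficient. Section~\ref{sec:applications} contains the applications and counterexamples.

\section{Preliminaries}\label{sec:prelim}

Graphs are countable. As in \cite{KMST}, the generators of $C^*(E)$ satisfy $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\le p_{s(e)}$, and a vertex is \emph{regular} if it emits a finite nonzero number of edges. We say that $v$ \emph{connects to} $w$, or that $w$ is a \emph{descendant} of $v$, if there is a path, possibly of length zero, from $v$ to $w$. We identify a set of vertices with the subgraph consisting of these vertices and all edges between them. The zero algebra counts as unital.

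A \emph{module} is a right Hilbert $A$-module. It is \emph{finite} if its identity operator is compact. We write $X\precsim Y$ if $X$ is isomorphic to an orthogonal summand of $Y$, and $X^\infty$ for the sum of countably infinitely many copies of $X$. A module $X$ \emph{lies in} an ideal $I$ if $XI=X$. If $X$ is finite and embeds isometrically in $\bigoplus_m Y_m$, then $X\precsim Y_1\oplus\dots\oplus Y_k$ for some $k$.

\begin{definition}
An \emph{$E$-system over $A$} consists of finite modules $X_v$, $v\in E^0$, and isometries $T_e\in\K(X_{r(e)},X_{s(e)})$, $e\in E^1$. We require that isometries with a common source vertex have orthogonal ranges, and that $\sum_{s(e)=v}T_eT_e^*=1$ for regular $v$. A \emph{word} is an operator $T_\mu T_\nu^*$, where $\mu,\nu$ are paths with $r(\mu)=r(\nu)$. The system is a \emph{presentation of $A$} if:
\begin{enumerate}
\item[(P1)] each $X_v$ is nonzero, and $T_\mu$ has spectrum $\T$ for each cycle $\mu$ without an exit;
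\item[(P2)] for all $v,w$, the words from $X_w$ to $X_v$ span a dense subspace of $\K(X_w,X_v)$;
\item[(P3)] the $X_v$ do not all lie in one proper ideal.
\end{enumerate}
\end{definition}

We often denote a presentation by its graph, and say that $v$ lies in an ideal if $X_v$ does. An $E$-system gives a homomorphism $C^*(E)\to\K(\bigoplus_vX_v)$. It is surjective exactly when (P2) holds. By Szyma\'nski's uniqueness theorem \cite{Szy}, it is injective exactly when (P1) holds. So $A$ has a presentation with graph $E$ if and only if it is Morita equivalent to $C^*(E)$. The \emph{canonical} presentation of $C^*(E)$ has $X_v=p_vC^*(E)$ and $T_e=s_e$. By \cite{DT}, every $A\in\M$ has a row-finite presentation without sinks.

\begin{remark}\label{rmk:spread}
A product of words is a word or zero. So (P2) holds as soon as it holds for $v,w$ in a subset $V$, provided that each $X_u$ embeds in a finite sum of modules $X_v$, $v\in V$, by an isometry whose entries are in the closed span of the words. In particular, if $X\ne0$ is isomorphic to $X_{v_1}\oplus\dots\oplus X_{v_k}$, then we may add to a presentation a new source with module $X$ and edges to $v_1,\dots,v_k$.
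\end{remark}

We use the following standard facts about a presentation $E$ of $A$.
\begin{enumerate}
\item[(F1)] Suppose that $E$ is row-finite. The monoid of isomorphism classes of finite modules is generated by the $X_v$, subject only to the relations $X_v\cong\bigoplus_{s(e)=v}X_{r(e)}$ for regular $v$. It has the refinement property \cite{AMP}.
\item[(F2)] A hereditary set $H$ is a presentation of the ideal it generates. The vertices lying in this ideal form the saturation $\overline H$. Every vertex in $\overline H\setminus H$ is regular, and every infinite path starting in $\overline H$ enters $H$. If $E$ is row-finite, the ideals obtained in this way form a lattice isomorphic to the lattice of saturated hereditary sets, and the vertices outside such an ideal give a presentation of the quotient \cite{BPRS,BHRS}.
\end{enumerate}

For $A\in\M$, fix a finite or infinite sequence of nonzero orthogonal projections $q_1,q_2,\dots$ whose partial sums form an approximate unit. Then $A\cong\bigoplus_kq_kA$ as a module. For $n\ge0$, let
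\[
I_n:=\text{the ideal generated by }\{q_k:k>n\}.
\]
A quotient $A/I$ is unital if and only if $I\supset I_n$ for some $n$. By refinement, every finite module is a finite sum of modules $qA$ with $q$ a projection in $A$. Hence, for a row-finite presentation, the ideals in (F2) are exactly the p-ideals.

Finally, we translate the usual description of maximal tails \cite[\S6]{BPRS}.
\begin{enumerate}
\item[(F3)] Suppose that $A\in\M$ and that $E$ is row-finite without sinks. For an infinite path $x$, the vertices that do not connect to $x$ are the vertices of a p-ideal $\fp(x)$. The p-primes are exactly the ideals $\fp(x)$, and two vertices outside a p-prime have a common descendant outside it. If $x$ stays outside a p-ideal $I$, then $\fp(x)\supset I$. Hence every p-ideal is an intersection of p-primes.
\end{enumerate}
Indeed, by (F2) a proper saturated hereditary set is meet-irreducible exactly when its complement is downward directed. In that case countability gives one infinite path in the complement to which every vertex of the complement connects.

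\section{Modifying a presentation}\label{sec:modify}

Let $E$ be a row-finite presentation of $A$ without sinks. Let $Z\subset E^0$ be a set in which every vertex emits an edge into $Z$. Let $W$ be a hereditary set disjoint from $Z$, possibly empty. Write $\partial$ for the set of vertices outside $Z\cup W$ that receive an edge from $Z$, and put $\wt W:=W\cup\partial$. Let $\Lambda=\Lambda(Z,W)$ be the graph with vertices $Z\cup\wt W$ whose edges are those emitted by $Z\cup W$. The vertices of $\partial$ are sinks of $\Lambda$, and $\wt W$ is saturated and hereditary in $\Lambda$.

\begin{definition}
A \emph{replacement} for $(Z,W)$ is a row-finite presentation $\Lambda'$ of $C^*(\Lambda)$, with vertex set $Z'\sqcup\wt W$, such that:
\begin{enumerate}
\item the vertices of $\wt W$ have the same modules, and emit the same edges with the same isometries, as in the canonical presentation;
\item every vertex of $Z'$ emits at least two edges.
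\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:surgery}
Given a replacement, $A$ has a row-finite presentation $E'$ without sinks, with vertex set $E^0\sqcup Z'$, such that:
\begin{enumerate}
\item the modules $X_v$ for $v\in E^0$ are unchanged, as are the edges and isometries emitted by $E^0\setminus Z$;
\item $Z'$ emits the same edges as in $\Lambda'$, and $Z$ emits edges only into $Z'\cup\wt W$;
\item each old isometry $T_e$ with $s(e)\in Z$ is in the closed span of the new words in edges emitted by $Z\cup Z'\cup W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Using (F1) and Remark~\ref{rmk:spread}, add each $z\in Z$ to $\Lambda'$ as a source with module $p_zC^*(\Lambda)$. The algebra $C^*(\Lambda)$ acts by compact operators on $\mathcal X:=\bigoplus_{v\in\Lambda^0}X_v$, and the action is faithful by \cite{Szy}. Tensor the enlarged $\Lambda'$-system with $\mathcal X$. This sends $p_vC^*(\Lambda)$ to $X_v$, sends $s_e$ to $T_e$, and sends nonzero modules to nonzero modules. Adjoining the remaining vertices and edges of $E$ gives an $E'$-system satisfying (1) and (2).

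Statement (3) follows from (P2) for the enlarged $\Lambda'$. Hence (P2) holds in $E'$ for $v,w\in E^0$. By (F1), each module of $\Lambda'$ is a finite sum of modules $p_vC^*(\Lambda)$. The isomorphism is in the closed span of words of the enlarged $\Lambda'$, so Remark~\ref{rmk:spread} gives (P2) in general. Condition (P3) is clear.

A cycle without an exit in $E'$ cannot meet $Z'$. If it met $z\in Z$, then $z$ would emit a single edge, ending at some $y\in\wt W$. Then $p_z\sim p_y$ in $C^*(\Lambda)$, which is impossible because $\wt W$ is saturated and hereditary. So the cycle is a cycle without an exit in $E$, with the same isometries, and (P1) holds.
\end{proof}

We need to make infinitely many replacements. Some care is required, since each may use generators that a later one changes.

\begin{lemma}\label{lem:limit}
Let $Z_1,Z_2,\dots$ denote pairwise disjoint subsets of $E^0$.
\begin{enumerate}
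\item Replacements for the pairs $(Z_j,\emptyset)$ may be made simultaneously, and the result is a presentation.
\item Suppose that $E=E_0,E_1,\dots$ are constructed recursively, $E_j$ coming from a replacement in $E_{j-1}$ for a pair $(Z_j,W_j)$. Suppose that at each stage $Z_j$ can be chosen to miss any prescribed finite set. Then the choices can be made so that the limit is a presentation. Here the limit has vertex set $\bigcup_jE_j^0$, and each vertex emits the edges that it emits in $E_j$ for all large $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases (P1) and (P3) hold as in Lemma~\ref{lem:surgery}. In (1), the words that recover the old isometries at $Z_j$ use only edges emitted by $Z_j\cup Z_j'$. The other replacements do not touch these edges, so the proof of (P2) is unchanged.

For (2), once $E_j$ is built, choose a sequence $(a_{j,k})_k$ containing a dense subset of $\K(X_w,X_v)$ for all $v,w\in E_j^0$. Choose a finite set $G_j\subset E_j^0$ such that each $a_{i,k}$ with $i,k\le j$ is within $1/j$ of the span of the words of $E_j$ in edges emitted by $G_j$. Require every later $Z_l$ to miss $G_j$. These words survive in the limit, which therefore satisfies (P2).
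\end{proof}

The last two operations remove vertices. They are variants of constructions in \cite{CG,DT}. A \emph{ray} is an infinite path with distinct vertices $u_1,u_2,\dots$; its edges are its \emph{ray edges}. We write $\gamma_k$ for its initial segment from $u_1$ to $u_k$.

\begin{lemma}\label{lem:contract}
Let $E$ be any presentation of $A$. Each of the following graphs is a presentation, with modules $X_v$ and isometries $T_\mu$ inherited from $E$.
\begin{enumerate}
\item Suppose that every vertex outside $S\subset E^0$ is regular and that every infinite path meets $S$. Take $S$ as the vertex set. Take as edges the paths of positive length from $S$ to $S$ with no interior vertex in $S$.
\item Suppose that $E$ is row-finite and that a family of disjoint rays is given. Suppose that on each ray the vertices $u_k$, $k\ge2$, receive only ray edges, and that each ray emits either no other edges or infinitely many. On each ray, delete the $u_k$ with $k\ge2$, and let $u_1$ emit the paths $\gamma_ke$, where $k\ge1$ and $e$ is a non-ray edge emitted by $u_k$.
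\end{enumerate}
\end{lemma}

\begin{proof}
(1) By K\"onig's lemma, each $v\notin S$ emits finitely many paths $\mu$ that meet $S$ only at their last vertex, and $X_v$ is the orthogonal sum of the ranges of these $T_\mu$. So the regular vertices of the new graph are the regular vertices in $S$, the relations hold, and (P3) holds. Each old word between vertices of $S$ expands into a finite sum of new words. A new cycle without an exit is an old one.

(2) Each $u_1$ becomes a sink or an infinite emitter, so the relations and (P1) hold. Each deleted module is a summand of some $X_{u_1}$, which gives (P3). An old word $T_\mu T_\nu^*$ between surviving vertices is a new word unless $r(\mu)$ is a deleted vertex $u_k$. In that case $\mu$ and $\nu$ both end with $\gamma_k$. We then use the identity $T_{\gamma_k}T_{\gamma_k}^*=1-\sum T_{\gamma_je}T_{\gamma_je}^*$, where the sum is over $j<k$ and the non-ray edges $e$ emitted by $u_j$.
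\end{proof}

\section{Exchanging a strongly connected component}\label{sec:components}

A \emph{Kirchberg graph} is a row-finite strongly connected graph $C$ that contains a cycle and is not a single cycle. Then $C^*(C)$ is a Kirchberg algebra satisfying the UCT. If $M$ is the adjacency matrix, its $K_0$- and $K_1$-groups are the cokernel and kernel of $M^t-1$ on $\bigoplus_{C}\Z$ \cite{Rae}. When these groups are finitely generated, we call $\rank K_0-\rank K_1$ the \emph{index} of $C$.

We use the following result \cite{EK}, \cite[Theorem~2.1]{Gab}. Let $0\to J\to L\to B\to0$ be an extension of separable $C^*$-algebras, with $J$ stable and $B$ nuclear and nonunital. Suppose that it is \emph{purely large}: for each $a\in L\setminus J$, the algebra $\overline{aJa^*}$ contains a stable subalgebra that is full in $J$. Then the extension is absorbing. Consequently, two such extensions with the same class in $KK^1(B,J)$ have Busby maps that are conjugate by a unitary multiplier of $J$.

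\begin{proposition}\label{prop:exchange}
Let $\Lambda$ be a row-finite graph with vertex set $C\sqcup V$, where $C$ is a Kirchberg graph and $V$ is a hereditary set of descendants of $C$. Put $D:=C^*(V)$ and $G:=K_0(D)$. Let $C'$ be a Kirchberg graph with adjacency matrix $M$ and $K_*(C^*(C'))\cong K_*(C^*(C))$. Then there is a function $h\colon C'\to G$ with the following property.

Let $\Lambda'$ be a row-finite graph formed from $C'\sqcup V$ by adding edges from $C'$ to $V$, called \emph{exits}. Let $x(v)\in G$ be the sum of the classes $[p_{r(e)}]$ over the exits $e$ emitted by $v$. Suppose that
\begin{enumerate}
\item the ranges of the exits generate $D$ as an ideal, and
\item $x=h+(M-1)Q$ for some function $Q\colon C'\to G$.
\end{enumerate}
Then $C^*(\Lambda)$ has a presentation with graph $\Lambda'$ that agrees on $V$ with the canonical one.
\end{proposition}

\begin{proof}
Put $L:=C^*(\Lambda)$, let $J$ be the ideal generated by $V$, and put $B:=L/J=C^*(C)$. Define $L',J',B'$ from $\Lambda'$ in the same way. By the Kirchberg-Phillips theorem \cite{Phi}, we may identify $B\otimes\K$ with $B'\otimes\K$. This proves the proposition if $V$ is empty, so assume that it is not.

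Let $P=\sum_{w\in V}p_w$. Then $PLP=D$, and $Y:=LP$ is a $J$-$D$ imprimitivity bimodule. Define $Y'$ similarly. Both $Y\otimes\ell^2$ and $Y'\otimes\ell^2$ are isomorphic to $D\otimes\ell^2$ \cite[Proposition~7.4]{Lan}. So $L\otimes\K$ and $L'\otimes\K$ are extensions of $B'\otimes\K$ by $D\otimes\K$. Let $\varepsilon,\varepsilon'\in KK^1(B',D)$ be their classes.

\emph{The classes agree.} Let $0\to\mathcal J\to\mathcal T\to B'\to0$ be the Toeplitz extension of $C'$, with class $\delta$. The ideal $\mathcal J$ is a direct sum of elementary algebras, with minimal projections $g_v=p_v-\sum_{s(e)=v}s_es_e^*$ for $v\in C'$. The inclusion of the vertex projections is a $KK$-equivalence from $c_0(C')$ to $\mathcal T$ \cite{Pim}. Consider the exact sequence \cite[\S19]{Bla}
\[
KK(\mathcal T,D)\longrightarrow KK(\mathcal J,D)\xrightarrow{\ \delta\otimes\,\cdot\ }KK^1(B',D)\longrightarrow KK^1(\mathcal T,D).
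\]
By the UCT, the first two groups are both the group of functions $C'\to G$, and the first map is $1-M$. The last group is $\Hom(K_0(\mathcal T),K_1(D))$, and the image of $\varepsilon$ in it factors through the exponential map $K_0(B)\to K_1(J)$. This map is zero, because $K_0(B)$ is generated by vertex projections, which lift. So $\varepsilon=\delta\otimes h$ for some $h$, chosen independently of $\Lambda'$.

The natural map $\mathcal T\to L'$ induces the identity on $B'$. It sends $g_v$ to $\sum s_es_e^*$, summed over the exits emitted by $v$. By naturality $\varepsilon'=\delta\otimes x$, and (2) gives $\varepsilon'=\varepsilon$.

\emph{Both extensions are purely large.} We argue for $L$. The only property of its exits that we use is (1), so the argument also applies to $L'$. Fix $v\in C$ and put $p:=p_v\otimes e_{11}$. The module $p_vY$ is the direct sum of the modules $p_{r(e)}D$, indexed by the paths $\mu e$ with $\mu$ a path in $C$ starting at $v$ and $e$ an exit. Each exit occurs infinitely often. Hence $p(J\otimes\K)p$ is stable and full in $J\otimes\K$.

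Let $a\in L\otimes\K$ lie outside $J\otimes\K$. Since $B$ is simple and purely infinite, there is $b$ such that $c:=ba^*ab^*-p$ belongs to $J\otimes\K$. The ideal $J$ is spanned by elements $s_\alpha s_\beta^*$ with $r(\alpha)\in V$, and $s_\mu^*s_\alpha=0$ for every path $\mu$ in $C$ longer than $\alpha$. So for a long cycle $\mu$ in $C$ based at $v$, the element $s:=s_\mu\otimes e_{11}$ satisfies $\|s^*cs\|<1$. Thus $s^*ba^*ab^*s$ is invertible in $p(L\otimes\K)p$, and there is $z$ such that $w:=az$ satisfies $w^*w=p$. Now $w(J\otimes\K)w^*$ is a stable full subalgebra contained in $\overline{a(J\otimes\K)a^*}$.

\emph{Conclusion.} There is therefore an isomorphism $\Phi\colon L'\otimes\K\to L\otimes\K$ that is implemented on the ideals by a unitary $U\colon Y'\otimes\ell^2\to Y\otimes\ell^2$. It carries the canonical presentation of $L'$ to a presentation of $L$. For $w\in V$ we have $p_wY=p_wD=p_wY'$. So $U$, restricted to the first coordinate of $\ell^2$, gives a partial isometry in $\K(Y\otimes\ell^2)=J\otimes\K$ from $p_w\otimes e_{11}$ to $\Phi(p_w\otimes e_{11})$. These partial isometries intertwine $s_e\otimes e_{11}$ and $\Phi(s_e\otimes e_{11})$ for the edges $e$ of $V$. Use them to identify the two systems on $V$.
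\end{proof}

We shall use three kinds of graph $C'$. Let $G_0,G_1$ be finitely generated abelian groups, with $G_1$ free and $d:=\rank G_0-\rank G_1\ge0$. There is an $m\times(m+d)$ integer matrix $R$ with all entries positive such that $\coker R^t\cong G_0$ and $\ker R^t\cong G_1$. To find one, start with a matrix in Smith form whose first diagonal entry is $1$. Add the first column to the other columns, and then add large multiples of the first row to the other rows.

\begin{definition}\label{dfn:models}
Suppose that $d=0$. The \emph{finite model} has adjacency matrix $1+R$. The \emph{chain model} has vertices $c_1,c_2,\dots$ and adjacency matrix $1+U_1(R\oplus1\oplus1\oplus\cdots)U_2$, where
\[
U_1=H\oplus H\oplus\cdots,\qquad U_2=1\oplus H\oplus H\oplus\cdots,\qquad H=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]

Suppose that $d>0$. The \emph{ray model} consists of vertices $1,\dots,m$ and $d$ disjoint rays starting at further vertices $m+1,\dots,m+d$. A vertex $v\le m$ emits $R(v,u)+\delta_{v,u}$ edges to each $u\le m+d$. Each vertex on a ray emits its ray edge and one edge to the vertex $1$.
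\end{definition}

Each model is a Kirchberg graph with $K$-groups $G_0,G_1$, and each of its vertices emits at least two edges. For the chain model, the $K$-groups are correct because $U_1$ and $U_2$ are invertible over $\Z$. For the ray model, use the relation at each ray vertex to eliminate the next vertex of the ray; what remains is $R^t$.

In the chain model, $M-1$ is a nonnegative band matrix whose $(i,j)$ entry is positive when $|i-j|\le1$. So each tail $\{c_k:k>N\}$ is a Kirchberg graph. Deleting the entries that join the tail to its complement changes $M^t-1$ by a map with finitely generated image. Such a change preserves finite generation of the kernel and cokernel, and preserves the index. Hence \emph{every tail of a chain model has finitely generated $K$-groups and index zero}.

\begin{lemma}\label{lem:exits}
In Proposition~\ref{prop:exchange}, exits satisfying \textup{(2)} can be chosen with the following freedom.
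\begin{enumerate}
\item If $C'$ is a finite model or a chain model, we may prescribe finitely many exits at each vertex, to be included among those it emits.
\item If $C'$ is a ray model, we may prescribe exactly the finite set of exits emitted by each ray vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_+$ be the monoid generated by the vertex classes, so that $G=G_+-G_+$. In (1), let $g(v)$ be the class of the prescribed exits at $v$. Choose $Q(v)\in G_+$ with $h(v)+Q(v)-g(v)\in G_+$. Since $M-1$ dominates the identity matrix entrywise, $h+(M-1)Q-g$ takes values in $G_+$. Its values can therefore be realized by further exits.

In (2), choose $y\in G_+$ with $h(v)+y\in G_+$ for all $v\le m$, and put $Q=y$ on $\{1,\dots,m+d\}$. Then $h+(M-1)Q$ takes values in $G_+$ on $\{1,\dots,m\}$. Along a ray the required equation is $x(u_k)=h(u_k)+Q(u_{k+1})+Q(1)-Q(u_k)$, which we solve recursively for $Q(u_{k+1})$.
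\end{proof}

\section{Cores and the necessity of the conditions}\label{sec:cores}

In this section $E$ is a row-finite presentation without sinks of an algebra $A\in\M$.

\begin{definition}
A \emph{core} for a p-prime $\fp$ is a nonempty set $Z$ of vertices outside $\fp$ such that every edge emitted by $Z$ ends in $Z$ or in $\fp$. It is \emph{small} if it is the disjoint union of a finite set $Z^{\mathrm f}$ and finitely many rays, and every non-ray edge emitted by these rays ends in $Z^{\mathrm f}$ or in $\fp$. A \emph{ray core} is a small core with one ray and $Z^{\mathrm f}=\emptyset$. The \emph{exit sequence} of a ray in a small core lists, in order and with repetitions, the ranges of the edges from the ray into $\fp$.
\end{definition}

\begin{lemma}\label{lem:core}
Let $Z$ be a core for $\fp$. Every vertex outside $\fp$ connects to $Z$, and every infinite path $x$ with $\fp(x)=\fp$ eventually lies in $Z$.
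\end{lemma}

\begin{proof}
Every descendant of $Z$ that is outside $\fp$ belongs to $Z$. Both statements now follow from (F3).
\end{proof}

\begin{lemma}\label{lem:structure}
Suppose that only finitely many p-ideals contain the p-prime $\fp$. Then one of the following holds.
\begin{enumerate}
\item There is a core $C$ for $\fp$ that is a single cycle or a Kirchberg graph, and $S_\fp$ is Morita equivalent to $C^*(C)$. There is a smallest p-ideal $L_\fp$ not contained in $\fp$, and $L_\fp\cap\fp$ is generated by the ranges of the edges leaving $C$.
\item The algebra $S_\fp$ is simple and AF, and each infinite path $x$ with $\fp(x)=\fp$ eventually consists of vertices lying on no cycle. In this case $S_\fp$ is Morita equivalent to $\C$ if and only if $\fp$ has a ray core.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices in $\fp^+$ and outside $\fp$ form a core $B$. By the minimality of $\fp^+$, every core $Z\subset B$ generates $\fp^+$ modulo $\fp$. So (F2) shows that $Z$ gives a presentation of $S_\fp$ and that every infinite path in $B$ enters $Z$. Taking for $Z$ the descendants in $B$ of a single vertex, we see that every vertex of $B$ connects to every infinite path in $B$.

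Suppose that $B$ contains a cycle. Its descendants outside $\fp$ then form a strongly connected core $C$. By Lemma~\ref{lem:core}, every p-ideal not contained in $\fp$ contains $C$. So $L_\fp$ is the ideal generated by $C$. It is presented by the descendants of $C$, and those lying in $\fp$ are the descendants of the ranges of the edges leaving $C$. This gives (1).

Otherwise $S_\fp$ is AF, and it is simple by the minimality of $\fp^+$. A cycle through a vertex of $B$ would lie in $B$, so the statement about paths follows from Lemma~\ref{lem:core}. If $S_\fp$ has a minimal projection, then by (F1) some vertex projection of $C^*(B)$ is minimal. That vertex emits exactly one infinite path in $B$, and this path is a ray core. Conversely, a final segment of a ray core lies in $B$, and its graph algebra is $\K$.
\end{proof}

\begin{remark}\label{rmk:pairs}
Let $\fp\subsetneq\fq$ be p-primes. By (F1) and Lemma~\ref{lem:core}, if $p\notin\fq$ is a projection and $Z$ is a core for $\fq$, then $X_z\precsim pA$ for some $z\in Z$.

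If $\fq$ has a strongly connected core, this holds for every $z$ in it. So (A4) holds for the pair: take $q\notin\fq$ with $qA\precsim X_z$.

If $\fq$ has a ray core $(u_k)$, then (A4) for the pair is equivalent to the existence of a finite module $X$, not lying in $\fp$, with $X\precsim X_{u_k}$ for all $k$. Moreover, infinitely many terms of the exit sequence lie outside $\fp$. Otherwise a final segment of the ray would be a core for $\fp$, and Lemma~\ref{lem:core} would give $\fp=\fq$.
\end{remark}

\begin{proposition}\label{prop:necessary}
Every graph algebra $A=C^*(F)$ satisfies \textup{(A1)--(A4)}.
\end{proposition}

\begin{proof}
Let $E$ be the desingularization of $F$ \cite{DT}. It is a presentation of $A$ with $X_v=p_vA$ for $v\in F^0$. Each singular vertex $v=v_0$ of $F$ is the start of a tail $v_0,v_1,\dots$, and all non-tail edges end in $F^0$. Let $I$ be a p-ideal with $A/I$ unital. The set $F_I$ of vertices of $F$ outside $I$ is finite, and every other vertex outside $I$ is on a tail attached to $F_I$.

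A p-ideal $J\supset I$ contains $v_k$ exactly when it contains $v_l$ for all large $l$ and contains the ranges of the non-tail edges emitted by $v_k,v_{k+1},\dots$. So $J$ is determined by which vertices of $F_I$ it contains and which of their tails it eventually contains. This proves (A1).

Let $\fp=\fp(x)$ be bounded, and suppose that case (2) of Lemma~\ref{lem:structure} holds. Then $x$ visits $F_\fp$ only finitely often, so it eventually follows a tail $(v_k)$. Suppose that a non-tail edge from $v_k$ ends outside $\fp$. Its range connects to $x$, necessarily through $v_0$, and so $v_k$ lies on a cycle. This is impossible for large $k$. Hence a final segment of the tail is a ray core, and $S_\fp$ is Morita equivalent to $\C$.

Suppose instead that $\fp$ has a core $C$ that is a Kirchberg graph. Then $C$ consists of $d\ge0$ whole tails and a finite number $n$ of other vertices. Eliminating the tail vertices $v_1,v_2,\dots$ shows that the $K$-groups are the cokernel and kernel of a map $\Z^n\to\Z^{n+d}$. So they are finitely generated and the index is $d$. If $d=0$, then $C$ is finite and only finitely many edges leave it. This proves (A2) and (A3).

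Finally, let $\fp\subsetneq\fq$ be bounded. By Remark~\ref{rmk:pairs}, we may assume that $\fq$ has a ray core $(u_k)$, which we have seen can be taken in a tail. Infinitely many terms of its exit sequence lie in the finite set $F_\fp$, so some $w\in F_\fp$ occurs infinitely often. Then $X_w\precsim X_{u_k}$ for all $k$, which proves (A4).
\end{proof}

\section{Constructing the graph}\label{sec:construction}

Throughout this section, $A\in\M$ satisfies (A1)--(A4). By (A1), there are only countably many bounded p-primes.

\begin{definition}
A set of vertices is \emph{thin} if, for each $n$, all but finitely many of its elements lie in $I_n$. A ray with exit sequence $(y_m)$ is \emph{ample} if the following holds. Whenever infinitely many terms $y_m$ lie outside a bounded p-prime $\fp$, there is a finite module $X$, not lying in $\fp$, such that
\begin{equation}\label{eq:ample}
X\precsim\bigoplus_{m\ge k}X_{y_m}\qquad\text{for every }k.
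\end{equation}
\end{definition}

\begin{lemma}\label{lem:ample}
Let $(u_k)$ be a ray core for a bounded p-prime $\fq$, in a row-finite presentation without sinks. A finite module $X$ lying in $\fq$ satisfies \eqref{eq:ample} if and only if $X\precsim X_{u_k}$ for all $k$. Moreover, the ray is ample.
\end{lemma}

\begin{proof}
The paths that follow the ray from $u_k$ and then leave it embed a tail of $\bigoplus_mX_{y_m}$ in $X_{u_k}$. If $w$ lies in $\fq$, every word from $X_w$ to $X_{u_k}$ has its range in this submodule. So (F1) and (P2) give the first statement. This part does not use (A4).

Suppose that infinitely many $y_m$ lie outside $\fp$. Then every $u_k$ is outside $\fp$, so $\fp\subset\fq$ by Lemma~\ref{lem:core}. The inclusion is proper because the $y_m$ lie in $\fq$. By (A4), Remark~\ref{rmk:pairs} and (F1), there is a vertex $v$ outside $\fp$ with $X_v\precsim X_{u_k}$ for all $k$. Let $w$ be a common descendant, outside $\fp$, of $v$ and some $y_m$. Then $w$ lies in $\fq$, so $X_w$ satisfies \eqref{eq:ample}.
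\end{proof}

\begin{proposition}\label{prop:small}
There is a row-finite presentation of $A$ without sinks in which the bounded p-primes have pairwise disjoint small cores, all of whose rays are ample.
\end{proposition}

\begin{proof}
Begin with any row-finite presentation without sinks. By (A2) and Lemma~\ref{lem:structure}, each bounded p-prime has a strongly connected core or a ray core. A strongly connected core is a strongly connected component of the graph, and it determines its p-prime. The vertices of a ray core lie on no cycle. Two ray cores with infinitely many common vertices belong to the same p-prime. So, after recursively discarding initial segments of the rays, we may assume that the cores are disjoint. The finite cores are small, and the ray cores are ample. It remains to treat the cores $C$ that are infinite Kirchberg graphs. By (A2), each has finitely generated $K$-groups and index $d\ge0$.

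\emph{Step 1.} Apply Proposition~\ref{prop:exchange} to $\Lambda(C,\emptyset)$, with $V=\partial$. Let $C'$ be a ray model if $d>0$ and a chain model if $d=0$. By Lemma~\ref{lem:exits}, we can arrange that each vertex of $\partial$ receives infinitely many exits from each ray of the ray model, or from the chain, respectively. This gives a replacement for $(C,\emptyset)$. By Lemma~\ref{lem:limit}(1), we may make all these replacements at once.

The vertices of $C'$ are full in $C^*(\Lambda(C,\emptyset))$, so they lie outside the p-prime $\fp$ of $C$. Their exits end in $\fp$. Hence $C'$ is a core for $\fp$. If $d>0$, this core is small. Its rays are ample, because each term of an exit sequence is repeated infinitely often.

\emph{Step 2.} We now treat the chains one at a time. Let $\{c_k\}$ be the chain that is the core of $\fp$, and let $N$ be arbitrary. In the current presentation, put $Z=\{c_k:k>N\}$, and let $W$ be the set of descendants of the ranges of the exits emitted by $Z$. By Step~1 and Lemma~\ref{lem:structure}, $W$ generates $L_\fp\cap\fp$. By (A3), a finite subset of $W$ already generates this ideal. The new set $\partial$ is contained in $\{c_1,\dots,c_N\}$. So, in $\Lambda(Z,W)$, a finite subset of $\wt W$ generates the same ideal as $\wt W$.

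The tail $Z$ is a Kirchberg graph of index zero. By Proposition~\ref{prop:exchange} and Lemma~\ref{lem:exits}(1), there is a replacement for $(Z,W)$ in which $Z'$ is a finite model. As before, $Z'$ lies outside $\fp$. After the replacement, $\fp$ has a finite core. It consists of $Z'$, the vertices $c_1,\dots,c_N$, and the finitely many $c_k$ that receive edges from $c_1,\dots,c_N$. The other cores are unaffected. Since $N$ was arbitrary, Lemma~\ref{lem:limit}(2) applies.
\end{proof}

\begin{proposition}\label{prop:thin}
There is a row-finite presentation of $A$ without sinks in which the bounded p-primes have pairwise disjoint small cores, and the terms of the exit sequence of each ray form a thin set.
\end{proposition}

\begin{proof}
Start from Proposition~\ref{prop:small}. Only rays with an infinite exit sequence need attention. By Lemma~\ref{lem:limit}(2), it is enough to treat one such ray $(u_k)$, in the core of $\fq$ say, by a replacement at $Z=\{u_k:k\ge N\}$ for arbitrarily large $N$. Take $N$ so large that no edge from the finite part of the core ends at a $u_k$ with $k>N$. Let $W$ be the set of vertices in $\fq$. Let $(y_m)$ be the exit sequence of $Z$, and put $Y:=\bigoplus_mX_{y_m}$. We claim that
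\begin{equation}\label{eq:swindle}
Y\cong\bigoplus_{m=1}^\infty X_{w_m}\quad\text{for vertices $w_m\in W$ forming a thin set.}
\end{equation}

Let $\mathcal P$ be the set of bounded p-primes outside which infinitely many terms $y_m$ lie. For $\fp\in\mathcal P$, ampleness and (F1) give a vertex $z_\fp$ outside $\fp$ whose module satisfies \eqref{eq:ample}. In particular $z_\fp\in W$. Let $n$ be maximal with $I_n\not\subset\fp$. By (F3), after passing to a descendant we may assume that $z_\fp$ lies in $I_n$. Only finitely many p-primes contain any given $I_n$, so $\{z_\fp:\fp\in\mathcal P\}$ is thin. Let $J$ be the ideal generated by this set, and put
\[
\Omega:=\bigoplus_{\fp\in\mathcal P}X_{z_\fp}^\infty .
\]
By \eqref{eq:ample}, we can embed the countably many summands of $\Omega$ in disjoint finite blocks of summands of $Y$. So $\Omega\precsim Y$. Since $\Omega\cong\Omega\oplus\Omega$, it follows that $Y\cong Y\oplus\Omega$.

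Fix $n$. The p-ideal $J+I_n$ is an intersection of finitely many bounded p-primes. None of them is in $\mathcal P$, because $z_\fp$ lies in $J$ but not in $\fp$. Hence $y_m$ lies in $J+I_n$ for all large $m$. Since $I_0=A$, we can choose $n(m)\to\infty$ such that each $y_m$ lies in $J+I_{n(m)}$. By (F2) and K\"onig's lemma, $X_{y_m}$ is a finite sum of modules of descendants of $y_m$, each lying in $J$ or in $I_{n(m)}$.

Thus $Y\cong Y_1\oplus Y_2$, where $Y_1$ is a countable sum of finite modules lying in $J$, and $Y_2$ is a sum of modules of vertices from a thin subset of $W$. Every finite module lying in $J$ is a summand of $\Omega$, and $\Omega\cong\Omega^\infty$. So $Y_1\precsim\Omega$, and hence $Y_1\oplus\Omega\cong\Omega$. Therefore
\[
Y\cong Y\oplus\Omega\cong Y_2\oplus\Omega .
\]
The right-hand side has infinitely many summands because $Y$ is not finite. This proves \eqref{eq:swindle}.

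We now build the replacement in $L:=C^*(\Lambda(Z,W))$. For a non-ray edge $e$ emitted by $Z$, let $t_e\colon p_{r(e)}L\to p_{u_N}L$ be the isometry of the path that follows the ray from $u_N$ and ends with $e$. Let $Y_L$ be the closed sum of the ranges of those $t_e$ with $r(e)\in W$. Both $\fq$ and the ideal of $L$ generated by $W$ are presented by $W$, so \eqref{eq:swindle} transfers to $L$. We obtain isometries $t_m'\colon p_{w_m}L\to p_{u_N}L$ with orthogonal ranges whose closed sum is $Y_L$.

Let $Z'=(u_m')$ be a new ray. Put $X_1':=p_{u_N}L$. Obtain $X_{m+1}'$ from $X_m'$ by removing the range of $t_m'$ and the ranges of the $t_e$ with $s(e)=u_{N+m-1}$ and $r(e)\in\partial$. Give $u_m'$ the module $X_m'$. Let it emit a ray edge, whose isometry is the inclusion $X_{m+1}'\subset X_m'$, together with edges for the isometries whose ranges were just removed. With the canonical system on $\wt W$, this is a system satisfying (P1) and (P3).

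We check (P2). Let $r(e)\in W$. Then $t_e=\sum_mt_m'(t_m'^{\,*}t_e)$ in norm, and each $t_m'^{\,*}t_e$ is in the closed span of words in $W$. So every $t_e$ is in the closed span of the new words. As in the proof of Lemma~\ref{lem:contract}(2), the $t_e$ and the edges of $W$ generate all compact operators between the modules of $\{u_N\}\cup\wt W$. Remark~\ref{rmk:spread} now gives (P2).

We have constructed a replacement. Modulo the ideal generated by $W$, the module $X_m'$ is isomorphic to $p_{u_{N+m-1}}L$, so the new ray lies outside $\fq$. Substitute it for $(u_k)$ in the core, and add $u_1,\dots,u_N$ to the finite part. The result is a small core, and the new ray has exit sequence $(w_m)$. The other rays are unaffected.
\end{proof}

\begin{proposition}\label{prop:finite}
There is a presentation $F$ of $A$ with sources $t_1,t_2,\dots$ such that $X_{t_k}=q_kA$, every vertex is a descendant of some $t_k$, and only finitely many vertices lie outside each $I_n$.
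\end{proposition}

\begin{proof}
Add the sources $t_k$ to the presentation in Proposition~\ref{prop:thin}, and discard all vertices that are not their descendants. Of each ray, a final segment or nothing remains. Call an edge \emph{ordinary} if it is not a ray edge of one of the cores. Let $O$ consist of the $t_k$ and the ranges of the remaining ordinary edges. Let $O_n$ be the set of vertices in $O$ that are outside $I_n$. We claim that $O_n$ is finite.

For $v\in O$, let $\Gamma(v)$ be the set of ranges of ordinary edges emitted by $v$ or, if $v$ is on a ray, by a later vertex of that ray. This set is thin, so $\Gamma(v)\cap O_n$ is finite. Every vertex of $O_n$ is reached from one of $t_1,\dots,t_n$ by iterating $\Gamma$ inside $O_n$. If $O_n$ were infinite, K\"onig's lemma would give distinct $v_1,v_2,\dots$ in $O_n$ with $v_{i+1}\in\Gamma(v_i)$. These lie on an infinite path $x$ that stays outside $I_n$. The p-prime $\fp(x)$ is then bounded, so $x$ eventually lies in its core. But the ordinary edges inside a small core have only finitely many ranges. This contradiction proves the claim.

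Each ray lies outside some $I_n$, so it meets $O$ in a finite set. On each remaining ray, choose a final segment that misses $O$ and emits either no ordinary edges or infinitely many. Let $F$ be the result of applying Lemma~\ref{lem:contract}(2) to these segments. A vertex of $F$ outside $I_n$ either belongs to $O_n$ or is on a ray that meets $O_n$. There are finitely many such rays, and each has finitely many vertices left.
\end{proof}

For the last step we use Crisp's theorem \cite[Theorem~3.5]{Cri}, in the following special case. Suppose that the vertices of a graph $F$ are partitioned into finite directed subtrees, each directed away from its root, and let $P$ be the sum of the vertex projections of the roots. Then $PC^*(F)P$ is a graph algebra. If $F$ is row-finite without sinks, so is the graph in \cite[Definition~3.1]{Cri} that realizes this corner.

\begin{theorem}\label{thm:main}
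An algebra $A\in\M$ is isomorphic to a graph algebra if and only if it satisfies \textup{(A1)--(A4)}. In particular, this characterizes the Exel-Laca algebras and the ultragraph algebras that are isomorphic to graph algebras.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:necessary}. For sufficiency, take $F$ as in Proposition~\ref{prop:finite}, and define
\[
\ell(v):=\sup\{k:t_k\text{ connects to }v\}\in\N\cup\{\infty\}.
\]
This function is nondecreasing along paths. For finite $k$, any path from $t_k$ to a vertex of $\ell^{-1}(k)$ stays in $\ell^{-1}(k)$. So we may choose a directed spanning tree of $\ell^{-1}(k)$ rooted at $t_k$. These trees may be infinite, and we first cut them down.

Let $S_0$ consist of $\ell^{-1}(\infty)$, the $t_k$, and the vertices $v$ with $\ell(v)<\infty$ that lie outside $I_{\ell(v)}$. Each set $S_0\cap\ell^{-1}(k)$ with $k<\infty$ is finite. The ideal $I_k$ is generated by the hereditary set $\{\ell>k\}$. So (F2) shows that every vertex outside $S_0$ is regular, and that $\ell\to\infty$ along every infinite path avoiding $S_0$.

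List the vertices outside $S_0$ as $v_1,v_2,\dots$. Consider the paths from $v_j$ that avoid $S_0$ and whose last vertex is the only one with $\ell>j$. By K\"onig's lemma there are finitely many. Let $G_j$ be the set of their last vertices. Every infinite path from $v_j$ avoiding $S_0$ meets $G_j$, and $G_j$ can meet $\ell^{-1}(k)$ only if $j<k$.

Let $S$ consist of $S_0\cup\bigcup_jG_j$ and all ancestors of these vertices in the chosen trees. For finite $k$, the set $S\cap\ell^{-1}(k)$ is a finite subtree rooted at $t_k$. Every infinite path meets $S$. Apply Lemma~\ref{lem:contract}(1) to $S$, noting that the edges of the finite subtrees survive. Regard each vertex of $\ell^{-1}(\infty)$ as a tree by itself. Crisp's theorem shows that
\[
\K\Big(\bigoplus_kX_{t_k}\oplus\bigoplus_{\ell(v)=\infty}X_v\Big)
\]
is a graph algebra.

Finally, $\bigoplus_kX_{t_k}\cong A$. If $\ell(v)=\infty$, then $X_v\precsim X_{t_k}$ for infinitely many $k$. Using distinct indices $k$ for distinct summands, we get $\bigoplus_{\ell(v)=\infty}X_v^\infty\precsim A$. Hence $A\cong A\oplus\bigoplus_{\ell(v)=\infty}X_v$ as modules, and the displayed algebra is isomorphic to $\K(A)=A$.
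\end{proof}

\section{Applications and counterexamples}\label{sec:applications}

We begin with row-finite graphs without sinks. Their algebras are exactly the Exel-Laca algebras of row-finite matrices \cite[Lemma~2.4]{KST}. The next result extends \cite[Theorem~4.7]{KST} from AF-algebras to all of $\M$.

\begin{corollary}\label{cor:rowfinite}
An algebra $A\in\M$ is the algebra of a row-finite graph without sinks if and only if \textup{(A1)--(A3)} hold and, for each bounded p-prime $\fp$, the algebra $S_\fp$ is Morita equivalent to $C(\T)$ or to a Kirchberg algebra with $\rank K_1=\rank K_0$.

In particular, for a $C^*$-algebra with no nonzero unital quotient, being a graph algebra, being an Exel-Laca algebra, and being an ultragraph algebra are equivalent.
\end{corollary}

\begin{proof}
In the canonical presentation of such a graph, only finitely many vertices lie outside a bounded p-prime. So the p-prime has a finite strongly connected core, and the conditions are necessary. Conversely, the conditions imply (A4) by Remark~\ref{rmk:pairs}. No rays occur in the cores of Proposition~\ref{prop:small}, so every graph in Section~\ref{sec:construction} is row-finite without sinks. For the last statement, each of the three classes is contained in $\M$, and the conditions are vacuous.
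\end{proof}

\begin{corollary}\label{cor:unital}
A unital algebra $A\in\M$ is a graph algebra if and only if it has finitely many p-ideals and satisfies \textup{(A2)}.
\end{corollary}

\begin{proof}
We must deduce (A3) and (A4). The first holds because each p-ideal is now generated by finitely many projections. For (A4), fix a row-finite presentation without sinks. By Remark~\ref{rmk:pairs}, we may assume that $\fq$ has a ray core with an infinite exit sequence $(y_m)$. The finite modules satisfying \eqref{eq:ample} are closed under sums and summands, so they are the finite modules lying in some p-ideal $J$. The ideal generated by $\{y_m:m\ge k\}$ is independent of $k$ for large $k$; call it $J'$. If $\fp\subsetneq\fq$, then $J'\not\subset\fp$ by Remark~\ref{rmk:pairs}. It therefore suffices to prove that $J'\subset J$.

Suppose not, and let $\fr$ be minimal among the p-primes that contain $J$ but not $J'$. Infinitely many terms $y_m$ lie outside $\fr$, and each of them connects to any core of $\fr$. If $\fr$ had a strongly connected core, its vertices would therefore lie in $J\subset\fr$, which is absurd. So $\fr$ has a ray core $(w_i)$.

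Discarding an initial segment, we may assume that this ray lies in every p-ideal not contained in $\fr$. By minimality, a p-prime containing $J$ is either equal to $\fr$ or not contained in $\fr$. So the exit sequence of $(w_i)$ lies in every such p-prime, and hence in $J$. Thus, for each $i$, the module $X_{w_1}$ is the sum of $X_{w_i}$ and a finite module lying in $J$. Given $k$, some $y_m$ with $m\ge k$ connects to some $w_i$, and the other summand is dominated by the terms after $y_m$. So $X_{w_1}$ satisfies \eqref{eq:ample}, which contradicts $J\subset\fr$.
\end{proof}

\begin{corollary}\label{cor:AF}
An AF-algebra $A$ is a graph algebra if and only if both of the following hold.
\begin{enumerate}
\item Every unital quotient of $A$ is Type~I with finitely many ideals.
\item If $\fp\subsetneq\fq$ are primitive ideals and $A/\fp$ is unital, then some projection outside $\fp$ is subequivalent to every projection outside $\fq$.
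\end{enumerate}
\end{corollary}

\begin{proof}
Condition (A3) is vacuous, and (A4) is (2). Under (A1), each unital quotient has a finite composition series whose factors are algebras $S_\fp$. So (A1) and (A2) together are equivalent to (1).
\end{proof}

The conjecture of \cite{EKRT} asserts that (1) alone is sufficient. The following counterexample can be checked without Theorem~\ref{thm:main}.

\begin{example}\label{ex:AF}
Let $\mathcal G$ be the ultragraph with vertices $v$ and $w_{j,i}$, for $j\ge1$ and $i\ge0$, and the following edges. For $k\ge1$, the edge $e_k$ has source $v$ and range $\{w_{j,0}:j\ge k\}$. For $i,j\ge1$, the edge $f_{j,i}$ has source $w_{j,i}$ and range $\{w_{j,i-1}\}$. There are no cycles, so $A:=C^*(\mathcal G)$ is AF \cite[Theorem~4.1]{Tom2}.

For $j\ge1$, let $\theta_{k,l}$ denote the matrix units on $\ell^2(\{k\in\Z:k\le j\})$. Define a representation $\pi_j$ of $A$ by
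\[
p_v\mapsto\sum_{k=1}^j\theta_{k,k},\quad s_{e_k}\mapsto\theta_{k,0}\ \ (k\le j),\quad p_{w_{j,i}}\mapsto\theta_{-i,-i},\quad s_{f_{j,i}}\mapsto\theta_{-i,-i+1},
\]
sending the other vertices and edges to $0$. Then $\pi_j(A)=\K$, and $\bigoplus_j\pi_j$ is faithful by the Cuntz-Krieger uniqueness theorem \cite[\S6]{Tom}.

The projections $p_{w_{j,i}}$ generate the ideal $I=\bigoplus_j\K$. Modulo $I$, the initial projections of the $s_{e_k}$ are equal and nonzero, so $A/I$ is the unitization $\K^+$. An ideal that does not contain the $j$th summand of $I$ is contained in $\ker\pi_j$, and so has a nonunital quotient. Hence the only nonzero unital quotients of $A$ are $\K^+$ and $\C$, and (1) holds.

Suppose that $A=C^*(F)$ for a graph $F$, which must be acyclic. Since $A/I$ is unital, only finitely many vertex projections lie outside $I$. Since $A/I$ is infinite dimensional, infinitely many of the $s_e$ lie outside $I$. So there are vertices $a,b$ with infinitely many edges from $a$ to $b$. For each $j$, the finite-rank projection $\pi_j(p_a)$ then dominates infinitely many orthogonal copies of $\pi_j(p_b)$. This forces $p_b=0$, a contradiction. Thus $A$ is not a graph algebra.
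\end{example}

The conjecture holds for algebras with one nontrivial ideal \cite{EKRT}. It already fails for algebras with two.

\begin{example}
Let $E$ have vertices $a_k,b_k,c_k$ for $k\ge1$. It has single edges $a_k\to a_{k+1}$, $a_k\to b_k$, $b_k\to b_{k+1}$ and $b_k\to c_{k+1}$, and two edges $c_k\to c_{k+1}$. In the canonical presentation, put $A:=\K(X_{a_1}\oplus X_{c_1}^\infty)$. This is a nonunital AF-algebra. Its only nontrivial ideals are the ideal $\fp$ generated by the $c_k$ and the ideal $\fq$ generated by the $b_k$. We have $A/\fp\cong\K^+$ and $A/\fq\cong\C$, so (1) of Corollary~\ref{cor:AF} holds.

By (F1), the values $\tau(a_k)=2^{1-k}$ and $\tau(b_k)=\tau(c_k)=2^{-k}$ define an additive function that is strictly positive on nonzero finite modules. Since $\tau(a_k)\to0$, no nonzero finite module is dominated by every $X_{a_k}$. So (2) fails.
\end{example}

Condition (A1) is needed to exclude $c_0^+$, and (A2) to exclude the infinite-dimensional UHF algebras. Our last example shows that (A3) cannot be omitted either. As in the previous two examples, every nonzero unital quotient is a graph algebra, although the algebra itself is not.

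\begin{example}
Let $\{c_k\}$ be a chain model with trivial $K$-groups. For each $k$, add a sink $w_k$ and an edge $c_k\to w_k$. Put
\[
A:=\K\Big(X_{c_1}\oplus\bigoplus_kX_{w_k}^\infty\Big).
\]
The only bounded p-prime is the ideal $\fp\cong\bigoplus_k\K$ generated by the sinks, and $A/\fp\cong\mathcal O_2$. So (A1), (A2) and (A4) hold. But $L_\fp=A$, and $\fp$ is not generated by finitely many projections. Hence $A$ is not a graph algebra.
\end{example}

\end{document}
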